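\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kat}{\mathcal{C}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\newenvironment{bew}{\par\noindent Proof:}{\hfill$\Box$\par\medskip}
\newtheorem{bsp}{Example}
\newtheorem{satz}{Proposition}
\newtheorem{de}[satz]{Definition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{theo}[satz]{Theorem}
\begin{document}

\title{A classification of the semi-simple module categories with a braiding of Coxeter type B}
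\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every complex semi-simple Lie algebra $\fg$ and generic $q$ we classify the
semi-simple module categories over the representations of $U_q(\fg)$ that carry a
cylinder twist. The indecomposable ones are indexed by a point of a torus modulo
the extended affine Weyl group, a subgroup of a finite group attached to this
point, and a 2-cocycle on the subgroup.
\end{abstract}

\section{Introduction}

Quantum invariants of links in the 3-sphere come from braided tensor categories.
For the Coxeter diagram of type B, whose braids close up in a solid torus, the
corresponding structure is a module category over a braided category together
with a cylinder twist. It was introduced by tom Dieck and H\"aring-Oldenburg
\cite{tD,tDHO,HO2} in their programme of relating knot theory to root systems. We
call such a structure a \emph{cylinder category}. The name braided module
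category is also in use.

The braid group of type B on $r$ strands is generated by Artin's generators
$X_1,\ldots,X_{r-1}$ and an element $Y$ with
\[ YX_1YX_1=X_1YX_1Y,\qquad YX_i=X_iY\quad(i>1). \]
In a cylinder category it acts on all objects $m\otimes V^{\otimes r}$. If $m$ is
simple and $V$ is the vector representation of an orthogonal or symplectic quantum
group, the action factors over one of the cyclotomic Birman-Murakami-Wenzl (BMW)
algebras of \cite{HO}. That paper obtains, for generic parameters, a tower of
semi-simple algebras with a faithful Markov trace. We ask for all the semi-simple
structures of type B that a quantum group admits.

Examples are known from three sources: highest weight modules \cite{OR,Mu},
cyclotomic Knizhnik-Zamolodchikov equations \cite{En,Br}, and quantum symmetric
pairs \cite{BK,Ko}. These constructions are compared in \cite{DNTY}. Ben-Zvi,
Brochier and Jordan \cite{BZBJ} identified cylinder categories with modules over
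the annular category (see also \cite{SSS}). The classification results that we know
of concern special cases. Semi-simple module categories were classified for
$\mathfrak{sl}_2$ in \cite{EO}, and for $\mathfrak{sl}_n$ with the fusion rules of
the maximal torus in \cite{Ho}. The problems posed in \cite{KS,RV} concern
numerical solutions of the reflection equation. We prescribe neither the fusion
rules nor a functor to vector spaces, and $\fg$ is arbitrary.

The answer is as follows. The weight lattice $P$ acts on the maximal torus $T$ of
the simply connected group through multiplication by $q^{2\nu}$, $\nu\in P$. A
$P$-orbit $\Lambda$ has a system of integral roots, a set $D_\Lambda$ of regular
dominant points, and a finite group $\Gamma_\Lambda$ that acts freely on
$D_\Lambda$. \emph{Indecomposable semi-simple cylinder categories correspond
bijectively to triples $(\Lambda,H,\psi)$ up to conjugation by the Weyl group, where
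$H\subset\Gamma_\Lambda$ is a subgroup and $\psi\in H^2(H,\CC^\times)$.} The simple
objects are indexed by $D_\Lambda/H$. For $H=1$ the category consists of highest
weight modules, and every other one is a twisted quotient of such a category by $H$.
We do not treat roots of unity, twists by diagram automorphisms, or groups that are
not simply connected.

The paper is organised as follows. Section \ref{defsec} defines cylinder
categories and relates the free one to category $\cO$. Section \ref{trsec} computes
the Markov trace and uses it to exclude singular central characters. Section
\ref{stdsec} constructs a standard category $\cL_\Lambda$ and shows that it maps to
every semi-simple cylinder category supported on $\Lambda$. The symmetries of
$\cL_\Lambda$ are indexed by $\Gamma_\Lambda$, and a priori they compose only up to a
3-cocycle. Section \ref{symsec} shows that this cocycle is trivial. The main theorem
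is in section \ref{mainsec}, which ends with examples and an application to
cyclotomic BMW algebras.

Several ideas come from elsewhere. Section \ref{stdsec} follows the theory of
projective functors \cite{BG}. Weights of Markov traces on highest weight modules
were computed in \cite{OR}. Section \ref{symsec} uses a renormalisation of the
dynamical Weyl group \cite{EV}, and the colouring of the Dynkin diagram there plays
the part of the Coxeter element in \cite{Se}. An analogous 3-cocycle occurs for
monodromic Hecke categories in \cite{LY}.

\medskip
{\em Algebraic preliminaries}:

Let $\Phi$ be the root system of $\fg$, with simple roots $\alpha_i$, fundamental
weights $\varpi_i$, weight lattice $P$, Weyl group $W$ and $\rho=\sum\varpi_i$. Short
roots have $(\alpha,\alpha)=2$. The number $q\in\CC$ is either transcendental, or real,
positive and different from $1$. We fix $\log q$ and put
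$q_\alpha=q^{(\alpha,\alpha)/2}$, $q_i=q_{\alpha_i}$. The algebra $U=U_q(\fg)$ has
generators $E_i,F_i,K_\mu$ $(\mu\in P)$, with $K_i=K_{\alpha_i}$ and
\[ \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
   \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i. \]
Let $\kat$ be the ribbon category of finite dimensional $U$-modules of type 1, with
universal $R$-matrix $R$, braiding $c$, twist $\theta$ and simple objects $V_\lambda$.
Weight spaces are written $V[\nu]$.

Let $T=\Hom(P,\CC^\times)$ and write $x^\mu$ for $x(\mu)$. For $\xi\in P\otimes\CC$
define $q^{2\xi}\in T$ by $\mu\mapsto q^{2(\xi,\mu)}$. We abbreviate
\[ x+\nu:=x\,q^{2\nu}\qquad(x\in T,\ \nu\in P). \]
This is a free action of $P$. A point $x$ is \emph{regular} if the Weyl denominator
$d(x)=x^\rho\prod_{\alpha>0}(1-x^{-\alpha})$ is non-zero, and \emph{singular}
otherwise. By Steinberg's theorem for simply connected groups, $x$ is regular if and
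only if its stabiliser $W_x$ is trivial.

A root $\alpha$ is \emph{integral} for $x$ if $x^\alpha=q_\alpha^{2n}$ with
$n=n_\alpha(x)\in\ZZ$. In this case
\[ n_\alpha(x+\nu)=n_\alpha(x)+\langle\nu,\alpha^\vee\rangle,\qquad
   s_\alpha x=x-n_\alpha(x)\alpha. \]
So the integral roots depend only on the orbit $\Lambda=x+P$. They form a root system
$\Phi_\Lambda$. We regard $\Lambda$ as an affine Euclidean lattice. The Weyl group
$W_\Lambda$ of $\Phi_\Lambda$ acts on it as a reflection group with mirrors
$n_\alpha=0$. A point is \emph{dominant} if $n_\alpha\geq0$ for all positive integral
roots. Put
\begin{align*}
D_\Lambda&=\{x\in\Lambda\mid x\text{ regular and dominant}\},\\
\Gamma_\Lambda&=\{w\in W\mid w\Lambda=\Lambda,\ w\Phi_\Lambda^+=\Phi_\Lambda^+\}.
\end{align*}
The group $\Gamma_\Lambda$ acts freely and isometrically on $D_\Lambda$. Every regular
$W$-orbit that meets $\Lambda$ intersects $D_\Lambda$ in exactly one
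$\Gamma_\Lambda$-orbit.

Let $U'\subset U$ be generated by the $F_i$, $E_iK_i^{-1}$ and $K_{2\mu}$. It is a
right coideal, so $U'$-modules can be tensored on the right with objects of $\kat$. For
$x=q^{2\xi}$ let $M(x)$ be the Verma module of highest weight $\xi-\rho$, with generator
$v_x$ and simple quotient $L(x)$. As $U'$-modules they depend only on $x$. For
$\Lambda=x+P$ let $\cO_\Lambda$ be the category $\cO$ of $U$-modules with weights in
$\xi+P$. Restriction to $U'$ is fully faithful on it, and we view it as a category of
$U'$-modules.

The first tensor legs of $R_{21}R$, taken on all $V\in\kat$ in the second leg, span a
subalgebra $U^{\rm fin}\subset U'$. It is the locally finite part of $U$ for an adjoint
action, and it is isomorphic to the reflection equation algebra \cite[Section 1]{KS}.
The centre $Z$ of $U$ is identified with $\CC[T]^W$ so that $f\in Z$ acts on $M(x)$ by
$f(x)$. Let $\fm_x\subset Z$ be the ideal of $x$. We use the following known results;
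see \cite{Jo} for transcendental $q$ and \cite{VY} for real $q$.

\begin{satz}\label{ofacts}
The objects of $\cO_\Lambda$ have finite length. The radical of $M(x)$ has only
composition factors $L(y)$ with $y\in W_\Lambda x$ and $y<x$. If $x$ is dominant, then
$M(x)$ is projective. The Shapovalov form of $M(x)$ is non-degenerate up to depth $N$ if
$x^\alpha\neq q_\alpha^{2n}$ for all $\alpha>0$ and $1\leq n\leq N$.
\end{satz}

\begin{satz}[Joseph and Letzter \cite{JL1,JL2}]\label{jl}
For $V\in\kat$ the $Z$-module $\Hom_U(V,U^{\rm fin})$ is free of rank $\dim V[0]$. The
annihilator of $M(x)$ in $U^{\rm fin}$ is $\fm_xU^{\rm fin}$.
\end{satz}

\section{The definition of cylinder categories}\label{defsec}

All module categories are $\CC$-linear, additive and idempotent complete. We suppress
associativity constraints.

\begin{de}
A cylinder category is a right $\kat$-module category $\cM$ with natural automorphisms
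$Y_{m,V}$ of $m\otimes V$ such that
\begin{align*}
Y_{m\otimes V,V'}&=(1\otimes c_{V',V})(Y_{m,V'}\otimes1)(1\otimes c_{V,V'}),\\
Y_{m,V\otimes V'}&=Y_{m\otimes V,V'}(Y_{m,V}\otimes1).
\end{align*}
A cylinder functor is a module functor that respects $Y$. The cylinder functors and their
module transformations form a category $\Fun(\cM,\cM')$.
\end{de}

The $U'$-modules form a cylinder category with $Y=R_{21}R\,(1\otimes\theta_V)$. So does
each $\cO_\Lambda$.

The \emph{annular category} $\ann$ is obtained from $\kat$ by freely adjoining the
$Y_{V,V'}$. Its morphisms are ribbon graphs that may wind around a pole. For any object $m$
of a cylinder category, $V\mapsto m\otimes V$ extends to a cylinder functor on $\ann$,
naturally in $m$. By \cite{BZBJ}, $\ann$ is the category of free modules in $\kat$ over the
reflection equation algebra. In other words, the action on $U'$-modules gives an
identification
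\begin{equation}\label{annhom}
\ann(V,V')=\{a\in U^{\rm fin}\otimes\Hom_\CC(V,V')\mid a\,\Delta(u)=\Delta(u)\,a
\text{ for all }u\in U\}.
\end{equation}
In particular $\ann(1,1)=Z$. It is spanned by the loops around the pole. Thus $Z$ acts
naturally on all objects of a cylinder category. We write $f_V\in\ann(V,V)$ for the action
of $f\in Z$ on the object $V$ of $\ann$. This is a loop that surrounds both the pole and the
strand $V$. The $Z$-module structure of (\ref{annhom}) is given by the loops $f\otimes1_V$,
which surround the pole only.

\begin{de}
For $x\in T$ let $\cM_x\subset\cM$ be the full subcategory of objects on which every $f\in Z$
acts by the scalar $f(x)$. We call $\cM$ diagonal if $\cM=\bigoplus_{x\in T/W}\cM_x$. It is
supported on $\Lambda$ if moreover $\cM_x=0$ unless $Wx$ meets $\Lambda$.
\end{de}

We call $\cM$ \emph{semi-simple} if each object is a finite direct sum of simple objects,
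these have endomorphism ring $\CC$, and there are no non-zero morphisms between
non-isomorphic ones. A semi-simple cylinder category is diagonal.

\begin{lemma}\label{free}
For dominant $x$ the action on $M(x)$ induces isomorphisms
\[ \ann(V,V')/\fm_x\ann(V,V')\cong\Hom(M(x)\otimes V,M(x)\otimes V'). \]
\end{lemma}
\begin{bew}
By duality we may take $V=1$. By (\ref{annhom}) and proposition \ref{jl} the map is injective,
and its source has dimension $\dim V'[0]$. Since $M(x)$ is projective, the dimension of the
target is the multiplicity of $L(x)$ in $M(x)\otimes V'$. This module is filtered by the
$M(x+\nu)\otimes V'[\nu]$, and the only Verma module that involves $L(x)$ is $M(x)$. So the
target has dimension $\dim V'[0]$ as well.
\end{bew}

\section{Conditional expectation and Markov trace}\label{trsec}

Closing the strand $V$ defines a conditional expectation
\[ \varepsilon_V:\End(m\otimes V)\to\End(m),\qquad
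   \varepsilon_V(a)=(1\otimes{\rm ev})(a\otimes1_{V^\ast})(1\otimes{\rm coev}). \]
It commutes with module functors. On $\ann(V,V)$ it takes values in $Z$. Its evaluation at a
point $x$ is an unnormalised Markov trace.

The map $v\mapsto v_x\otimes v$ identifies $V$ with the quotient of $M(x)\otimes V$ by the
images of the $F_i$. Hence $a\in\ann(V,V)$ induces operators $a_\nu(x)\in\End V[\nu]$. By
(\ref{annhom}) they are regular functions of $x\in T$. For $a=f_V$ they are the scalars
$f(x+\nu)$.

\begin{lemma}\label{trace}
For all $a\in\ann(V,V)$ and $x\in T$,
\[ d(x)\,\varepsilon_V(a)(x)=\sum_\nu d(x+\nu)\tr a_\nu(x). \]
\end{lemma}
\begin{bew}
Both sides are regular in $x$. So it suffices to treat $x=q^{2(\lambda+\rho)}$ with
$\lambda\in P$ far inside the dominant chamber. Then
$V_\lambda\otimes V\cong\bigoplus_\nu V_{\lambda+\nu}\otimes V[\nu]$, and $a$ acts on the
multiplicity spaces by $a_\nu(x)$. Its quantum trace is therefore
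\[ \dim_q(V_\lambda)\,\varepsilon_V(a)(x)=\sum_\nu\dim_q(V_{\lambda+\nu})\tr a_\nu(x). \]
Now use $\dim_qV_{\lambda+\nu}=d(x+\nu)/d(q^{2\rho})$.
\end{bew}

\begin{satz}\label{regular}
If $\cM$ is diagonal and $x$ is singular, then $\cM_x=0$.
\end{satz}
\begin{bew}
Suppose $0\neq m\in\cM_x$. Choose a regular weight $\nu\in P$ such that an equation
$w(x+\nu)=w'x+\nu$ with $w,w'\in W$ forces $w=1$. This excludes only finitely many proper affine
subspaces. The point $x'=x+\nu$ is then regular, and $w'x+\nu$ lies in $Wx'$ only if $w'\in W_x$.

Write $\sum_we^{w\nu}$ as the difference of the characters of two modules $V_+$ and $V_-$. For
$f\in Z$ put $h=\varepsilon_{V_+}(f_{V_+})-\varepsilon_{V_-}(f_{V_-})\in Z$ and
$g(u)=d(u+\nu)f(u+\nu)$. Lemma \ref{trace} gives
\begin{equation}\label{antisym}
d(u)h(u)=\sum_{w\in W}\sgn(w)\,g(w^{-1}u)\qquad(u\in T).
\end{equation}
Let $\Sigma$ be the finite set of $W$-orbits that consists of the central characters occurring in
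$m\otimes V_\pm$ and the orbits of the points $wx+\nu$. Let $N$ exceed the order of vanishing of $d$
at $x$. The map $T\to T/W$ is \'etale at $x'$, and $d(x')\neq0$. So we can choose $f\in Z$ such that
\begin{itemize}
\item $g-d$ vanishes to order $N$ at $x$;
\item $f$ vanishes to order $N$ on the orbits in $\Sigma$ other than $Wx'$.
\end{itemize}
Since $d(x)=0$, we have $f(x')=0$. So $f$ vanishes on all of $\Sigma$. As $\cM$ is diagonal, $f$ acts
by zero on $m\otimes V_\pm$. Hence $h$ acts by zero on $m$, and $h(x)=0$.

On the other hand, consider (\ref{antisym}) to order $N$ at $x$. The terms with $w\notin W_x$ vanish,
and each term with $w\in W_x$ equals $d(u)$. Hence $h(x)=|W_x|$, a contradiction.
\end{bew}

\section{The standard categories}\label{stdsec}

From now on we fix $\Lambda$ and write $D=D_\Lambda$, $\Gamma=\Gamma_\Lambda$.

\begin{de}
The standard category $\cL=\cL_\Lambda$ is the full subcategory of those $N\in\cO_\Lambda$ for which
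no $N\otimes V$, $V\in\kat$, has a composition factor $L(y)$ with $y$ singular.
\end{de}

It is closed under subquotients, extensions and tensoring with $\kat$. In particular it is a cylinder
category.

\begin{satz}\label{standard}
The category $\cL$ is semi-simple, and its simple objects are the $L(x)$ with $x\in D$. For $x,y\in D$
the multiplicity of $L(y)$ in $L(x)\otimes V$ is
\begin{equation}\label{fusion}
N_{xV}^y=\sum_{w\in W_\Lambda}\sgn(w)\dim V[y-wx].
\end{equation}
The least $|\lambda|$ for which $L(y)$ occurs in $L(x)\otimes V_\lambda$ is the distance $|y-x|$. In
particular every $L(x)$ generates $\cL$.
\end{satz}
\begin{bew}
Let $x\in D$, and suppose that $L(x)\otimes V$ has a singular composition factor. Let $e$ be the
projector of $M(x)\otimes V$ onto the sum of its generalised $Z$-eigenspaces with singular characters.
The composite of $e$ with $M(x)\otimes V\to L(x)\otimes V$ is non-zero. By duality the map
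\[ (1\otimes{\rm ev})(e\otimes1):M(x)\otimes V\otimes V^\ast\to M(x) \]
is non-zero modulo the radical. So it is surjective, and it has a section because $M(x)$ is projective.
Write the section as $(g\otimes1)(1\otimes{\rm coev})$ with $g\in\End(M(x)\otimes V)$. Then
$\varepsilon_V(eg)=1$. By lemma \ref{free} we may apply lemma \ref{trace} to $eg$. We have
$(eg)_\nu(x)=0$ if $x+\nu$ is regular, and $d(x+\nu)=0$ otherwise. This gives $d(x)=0$, which is false.
Thus $L(x)\in\cL$.

Conversely let $L(y)\in\cL$. Then $y$ is regular. In the Grothendieck group we have
$[L(y)]=\sum_{u\in W_\Lambda y}c_u[M(u)]$, where $c_y=1$ and $c_u=0$ unless $u\leq y$. For singular
$y'\in\Lambda$ the coefficient of $[M(y')]$ in $[L(y)\otimes V]$ vanishes:
\begin{equation}\label{wall}
\sum_uc_u\dim V[y'-u]=0.
\end{equation}
By linearity this holds with any $W$-invariant function of finite support in place of $\dim V[\,\cdot\,]$.

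Fix $u\in W_\Lambda y$ and $\alpha\in\Phi_\Lambda$. The points of $\Lambda$ with $n_\alpha=0$ form a
non-empty affine lattice of codimension one, because $\alpha^\vee$ takes the value $1$ on $P$. For
$u'\neq u$ this lattice lies in the bisector of $u$ and $u'$ only if $u'=s_\alpha u$. So it contains a point
$y'$ such that $|y'-u'|=|y'-u|$, $u'\in W_\Lambda y$, holds only for $u'=u$ and $u'=s_\alpha u$. Use the
characteristic function of $W(y'-u)$ in (\ref{wall}). The result is $c_u+c_{s_\alpha u}=0$. Hence
$c_{wy}=\sgn(w)$ for all $w\in W_\Lambda$. This forces $wy\leq y$, so $y\in D$. It also gives (\ref{fusion}).

For $x\in D$ the radical of the projective module $M(x)$ has no composition factor in $\cL$. So all
extensions in $\cL$ split.

Finally, $x$ and $y$ lie in the same open chamber, so $|y-wx|>|y-x|$ for $w\neq1$. The weights of
$V_\lambda$ have length at most $|\lambda|$. Thus (\ref{fusion}) is $0$ for $V=V_\lambda$ if
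$|\lambda|<|y-x|$, and it is $1$ if $\lambda\in W(y-x)$.
\end{bew}

Let $\pi:\cO_\Lambda\to\cL$ assign to a module its largest quotient in $\cL$. It is left adjoint to the
inclusion. It therefore commutes with tensoring and is a cylinder functor. It sends the projective cover
$P(y)$ of $L(y)$ to $L(y)$ if $y\in D$, and to $0$ otherwise.

\begin{satz}\label{universal}
Let $x\in D$. The maps $\ann(V,V')\to\Hom(L(x)\otimes V,L(x)\otimes V')$ are surjective. For every diagonal
cylinder category $\cM$, evaluation at $L(x)$ is an equivalence
\[ \Fun(\cL,\cM)\longrightarrow\cM_x. \]
\end{satz}
\begin{bew}
Let $\cP\subset\cO_\Lambda$ consist of the direct summands of the modules $M(x)\otimes V$. Its objects are
direct sums of modules $P(y)$. For $y,y'\in D$ we have $P(y)=M(y)$ and
$\dim\Hom(M(y),M(y'))=\delta_{yy'}$. So $\pi:\cP\to\cL$ is full, and its kernel consists of the morphisms that
factor through sums of modules $P(y)\in\cP$ with $y\notin D$. It is essentially surjective because $L(x)$
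generates $\cL$. Together with lemma \ref{free} this proves the first claim.

Let $m\in\cM_x$. By lemma \ref{free} there is a cylinder functor $G:\cP\to\cM$ with $G(M(x))=m$. We show that
it kills each $P(y)\in\cP$ with $y\notin D$. By proposition \ref{standard} some $L(y)\otimes V$ has a singular
composition factor. Let $P'\in\cP$ be the direct summand of $P(y)\otimes V$ on which $Z$ has singular generalised
eigenvalues. It maps non-trivially to $L(y)\otimes V$. So the projective module $P'\otimes V^\ast$ maps onto
$L(y)$ and has $P(y)$ as a direct summand. Now $G$ commutes with $Z$, and hence $G(P')=0$ by proposition
\ref{regular}. Therefore $G(P(y))=0$, and $G$ factors over $\cL$. This proves essential surjectivity.

A module transformation is determined by its value on the generator $L(x)$. Conversely, a morphism $g:m\to m'$
gives morphisms $g\otimes1_V$. They commute with $\ann$, and hence, by the first claim, with all morphisms between
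the objects $L(x)\otimes V$. They extend to direct summands and define a module transformation.
\end{bew}

\section{The symmetries of a standard category}\label{symsec}

For $z\in D$ and $\gamma\in\Gamma$ the modules $L(z)$ and $L(\gamma z)$ have the same central character. By
proposition \ref{universal} there is a cylinder functor $G_\gamma:\cL\to\cL$ with $G_\gamma L(z)=L(\gamma z)$. To
make these functors into an action of $\Gamma$ we compute their effect on morphisms far from the mirrors.

Call $x$ \emph{generic} for $V$ if $x^\alpha\neq q_\alpha^{2n}$ for all roots $\alpha$ and all integers $n$ with
$|n|\leq N_V$. Here $N_V$ is a sufficiently large bound that depends only on $V$. For generic $x$ and $v\in V[\nu]$
there is a unique morphism
\[ \phi_x^v:M(x+\nu)\to M(x)\otimes V,\qquad v_{x+\nu}\mapsto v_x\otimes v+\cdots, \]
where the omitted terms have lower weight in the first factor. All morphisms between these modules are of this form.
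The coefficients of $\phi_x^v$ are rational in $x$ and regular at generic points. These facts follow from the
non-degeneracy of the Shapovalov form, see \cite{EV}.

The Dynkin diagram has no cycles. So we can choose $c_i\in\{0,1\}$ with $c_i\neq c_j$ for adjacent nodes. Define an
endomorphism $b$ of $P$ and a bilinear form $\beta$ by
\[ b\varpi_i=c_i\varpi_i,\qquad\beta(\xi,\nu)=(\xi,b\nu). \]

\begin{lemma}\label{dyn}
There are operators $A_w(\xi):V[\nu]\to V[w\nu]$ for $w\in W$, defined whenever $x=q^{2\xi}$ is generic for $V$ and
equal to $1$ for $V=\CC$, with the following properties. Put $A_w\phi_x^v=\phi_{wx}^{A_w(\xi)v}$.
\begin{enumerate}
\item $A_w(a\circ\phi_x^v)=a\circ A_w\phi_x^v$ for $a\in\ann(V,V')$.
\item $A_w\big((\phi_x^v\otimes1)\phi_{x+\nu}^{v'}\big)=(A_w\phi_x^v\otimes1)\,A_w\phi_{x+\nu}^{v'}$, where the last
operator is taken at $\xi+\nu$.
\item $A_{ww'}(\xi)=A_w(w'\xi)A_{w'}(\xi)$.
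\item If $q^{2\tau}=1$ in $T$, then $A_w(\xi+\tau)=q^{\beta(\tau,\nu)-\beta(w\tau,w\nu)}A_w(\xi)$ on $V[\nu]$.
\end{enumerate}
In 1 and 2 the points are to be generic for all the modules that occur.
\end{lemma}
\begin{bew}
We begin with a simple reflection $s_i$. Put $n=\langle\xi,\alpha_i^\vee\rangle$ and
$\nu_i=\langle\nu,\alpha_i^\vee\rangle$. Let $u=\sum_{k\geq0}F_i^kv_x\otimes u_k$ be the part of $\phi_x^v(v_{x+\nu})$
whose first factor involves only $F_i$. It is determined by $u_0=v$ and $\Delta(E_i)u=0$. So $u_k$ is $E_i^kv$ times a
rational function of $x^{\alpha_i}=q_i^{2n}$. We have
\begin{equation}\label{binom}
\Delta(F_i)^N=\sum_{j\geq0}\binom Nj F_i^{N-j}\otimes F_i^jK_i^{j-N},\qquad
\binom Nj=\prod_{l=1}^j\frac{1-q_i^{2(N-l+1)}}{1-q_i^{2l}}.
\end{equation}
The sum is finite on $V$. By the $q$-Pascal identity, the formula also holds for negative $N$ on the span of the
$F_i^kv_x\otimes V$ with $k\in\ZZ$. We define
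\begin{equation}\label{rankone}
A_{s_i}(\xi)v=\sum_{k\geq\max(0,-\nu_i)}\binom{n+\nu_i}{k+\nu_i}F_i^{k+\nu_i}K_i^{k-n}u_k.
\end{equation}
This is a rational function of $q^\xi$ which is regular for generic $x$.

Suppose that $\xi\in P$ is far inside the dominant chamber or one of its $W$-translates, and that $n>0$. There is an
embedding $\iota_i:M(s_ix)\to M(x)$ with $v_{s_ix}\mapsto F_i^nv_x$. Its cokernel, tensored with $V$, is integrable for
$E_i,F_i$. So it has no highest weight vector of negative $\alpha_i$-weight, and $\phi_x^v\iota_i$ takes values in the
image of $\iota_i\otimes1$. By (\ref{binom}) the coefficient of $F_i^nv_x$ in $\Delta(F_i)^{n+\nu_i}u$ is
(\ref{rankone}). Hence
\begin{equation}\label{restrict}
\phi_x^v\,\iota_i=(\iota_i\otimes1)\,A_{s_i}\phi_x^v.
\end{equation}
The $\iota_i$ are module maps, so they commute with $\ann$. Thus (\ref{restrict}) proves 1 and 2 for $w=s_i$ and these
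$\xi$. Both are identities between rational functions, so they hold in general.

The composites of the $\iota_i$ along two reduced words for the same element agree. This is Verma's identity
\cite[39.3]{Lu}. It is stated there for divided powers, but the factorials on the two sides are the same. By
(\ref{restrict}) and density the $A_{s_i}$ satisfy the braid relations.

Next let $u'=\Delta(F_i)^{n+\nu_i}u$, with $\xi$ as in (\ref{restrict}). Then $u'=\sum_kF_i^{n+k}v_x\otimes u_k'$, where
the $u'_k$ are the coefficients that belong to $s_i\xi$ and $A_{s_i}(\xi)v$. Take the coefficient of $v_x$ in
$u=\Delta(F_i)^{-n-\nu_i}u'$. By (\ref{binom}) it is given by (\ref{rankone}) with $-n,-\nu_i,u_k'$ in place of
$n,\nu_i,u_k$. So $A_{s_i}(s_i\xi)A_{s_i}(\xi)=1$. We have now checked the Coxeter relations. Therefore 3 defines $A_w$
for all $w$, and 1 and 2 follow.

It suffices to prove 4 for $w=s_i$. On $u_k$ the operator $K_i^{-n}$ is $q_i^{-n\nu_i}q_i^{-2nk}$. So (\ref{rankone}) is
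$q^{-(\xi,\nu_i\alpha_i)}$ times a function of $x$, and
$A_{s_i}(\xi+\tau)=q^{-(\tau,\nu_i\alpha_i)}A_{s_i}(\xi)$. On the other hand
\[ (s_ibs_i-b)\nu=\nu_i(c_i\alpha_i-b\alpha_i)
   =\nu_i\sum_{j\neq i}(c_i-c_j)\langle\alpha_i,\alpha_j^\vee\rangle\varpi_j
   \equiv\nu_i\alpha_i\pmod{2P}. \]
Since $q^{(\tau,\mu)}=1$ for $\mu\in2P$, this gives 4.
\end{bew}

The $A_w$ depend on the logarithm $\xi$ of $x$. On $\Lambda$ we can remove this dependence. Fix $\xi_0$ with
$q^{2\xi_0}\in\Lambda$, and take all logarithms in $\xi_0+P$. For $\gamma\in\Gamma$ there is a unique $\tau_\gamma$ with
$q^{2\tau_\gamma}=1$ and $\gamma\xi_0-\tau_\gamma\in\xi_0+P$. By uniqueness
$\tau_{\gamma\gamma'}=\tau_\gamma+\gamma\tau_{\gamma'}$. Put
\[ B_\gamma\phi_x^v=q^{\beta(\tau_\gamma,\gamma\nu)}A_\gamma\phi_x^v\qquad(x\in\Lambda,\ v\in V[\nu]). \]

\begin{lemma}\label{bop}
The $B_\gamma$ have properties 1 and 2 of lemma \ref{dyn}, and $B_\gamma B_{\gamma'}=B_{\gamma\gamma'}$.
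\end{lemma}
\begin{bew}
The extra factor is multiplicative in $\nu$, so 1 and 2 persist. The logarithm of $\gamma'x$ is
$\gamma'\xi-\tau_{\gamma'}$. By 4, on $V[\gamma'\nu]$ we have
\[ A_\gamma(\gamma'\xi-\tau_{\gamma'})
   =q^{\beta(\gamma\tau_{\gamma'},\gamma\gamma'\nu)-\beta(\tau_{\gamma'},\gamma'\nu)}A_\gamma(\gamma'\xi). \]
So by 3 the composite $B_\gamma B_{\gamma'}$ is $A_{\gamma\gamma'}(\xi)$ times
$q^{\beta(\tau_\gamma+\gamma\tau_{\gamma'},\gamma\gamma'\nu)}$. This is $B_{\gamma\gamma'}$.
\end{bew}

\begin{satz}\label{action}
The group $\Gamma$ acts on $\cL$ by cylinder functors $G_\gamma$ with $G_\gamma L(x)\cong L(\gamma x)$ for all $x\in D$.
\end{satz}
\begin{bew}
Take $z\in D$. Choose $V\in\kat$ that contains the trivial module and has among its weights the $\varpi_i$ and all
differences of points of $\Gamma z$. Put $\tilde V=V\otimes V$, which contains $V$. The sum of the positive integral roots
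is fixed by $\Gamma$. Adding a large multiple of it to $z$ does not change the differences. So we may assume that for all
$x\in\Gamma z$ and all weights $\nu$ of $\tilde V$ the point $x+\nu$ lies in $D$ and is generic for $\tilde V$.

For such $x$ and $\nu$ put $H_x^\nu(V)=\Hom(L(x+\nu),L(x)\otimes V)$, and likewise for $\tilde V$. The map
$v\mapsto\pi(\phi_x^v)$ is an isomorphism of $V[\nu]$ onto $H_x^\nu(V)$. Indeed, it is injective because the leading term
survives, and surjective because $M(x+\nu)$ is projective. So the $B_\gamma$ act on these spaces.

Define $G_\gamma$ by $G_\gamma L(z)=L(\gamma z)$. We have
\[ L(z)\otimes\tilde V=\bigoplus_\nu L(z+\nu)\otimes H_z^\nu(\tilde V). \]
By proposition \ref{universal}, the $H_z^\nu(\tilde V)$ are pairwise non-isomorphic simple modules over
$\ann(\tilde V,\tilde V)$, which acts on each of them by all linear maps. Applying $G_\gamma$, and applying $B_\gamma$, gives
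two decompositions
\[ L(\gamma z)\otimes\tilde V\cong\bigoplus_\nu G_\gamma L(z+\nu)\otimes H_z^\nu(\tilde V)
   \cong\bigoplus_\nu L(\gamma(z+\nu))\otimes H_z^\nu(\tilde V). \]
Both respect $\ann(\tilde V,\tilde V)$, the second by property 1. By Schur's lemma there are unique identifications
\begin{equation}\label{ident}
G_\gamma L(z+\nu)=L(\gamma(z+\nu))
\end{equation}
under which $G_\gamma=B_\gamma$ on $H_z^\nu(\tilde V)$, and hence on $H_z^\nu(V)$. For $\nu=0$ this is the given
identification, since $V$ contains the trivial module. The equations below are understood with respect to (\ref{ident}).

Let $x=z+\nu$ and $x+\nu'$ both lie in $\Gamma z$, and let $\phi'\in H_x^{\nu'}(V)$. Choose $0\neq\phi\in H_z^\nu(V)$. The
maps $G_\gamma$ and $B_\gamma$ agree on $\phi$ and on $(\phi\otimes1)\phi'\in H_z^{\nu+\nu'}(\tilde V)$. Use property 2 and
cancel the monomorphism $B_\gamma\phi\otimes1$. This gives $G_\gamma\phi'=B_\gamma\phi'$.

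By proposition \ref{universal} there is a unique isomorphism $\mu_{\gamma,\gamma'}:G_\gamma G_{\gamma'}\to G_{\gamma\gamma'}$
which is the identity on $L(z)$. For $x$ and $\phi$ as above, lemma \ref{bop} gives
\[ G_\gamma G_{\gamma'}\phi=B_\gamma B_{\gamma'}\phi=B_{\gamma\gamma'}\phi=G_{\gamma\gamma'}\phi. \]
This morphism is non-zero. So naturality shows that $\mu_{\gamma,\gamma'}$ is the identity on $L(x)$ for every $x\in\Gamma z$.
Consequently the two isomorphisms $G_\gamma G_{\gamma'}G_{\gamma''}\to G_{\gamma\gamma'\gamma''}$ built from $\mu$ are both the
identity on $L(z)$. They therefore coincide, and we have an action.

Each $G_\gamma$ is now an equivalence. It permutes $D$ and preserves the multiplicities (\ref{fusion}). By proposition
\ref{standard} it preserves distances. By (\ref{ident}) it agrees with $\gamma$ on the affine basis $z$, $z+\varpi_i$. So it agrees
with $\gamma$ on all of $D$.
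\end{bew}

\section{The structure theorem}\label{mainsec}

We fix one $\Lambda$ in each $W$-orbit in $T/P$, and for each of them an action as in proposition \ref{action}.

Let $\cN$ be a $\CC$-linear, additive, idempotent complete category with an action of $\Gamma=\Gamma_\Lambda$. Then
$\cL\boxtimes\cN=\bigoplus_{x\in D}\cN$ is a cylinder category through its first factor. The group $\Gamma$ acts on it diagonally
by cylinder functors. Let $\cL\boxtimes_\Gamma\cN$ be the orbit category. It has the same objects, and its morphisms from $a$ to
$a'$ are $\bigoplus_\gamma\Hom(a,\gamma a')$. It is again a cylinder category. Since $\Gamma$ acts freely on $D$,
\begin{equation}\label{orbit}
\cL\boxtimes_\Gamma\cN\simeq\bigoplus_{x\in D/\Gamma}L(x)\boxtimes\cN.
\end{equation}
So it is diagonal and supported on $\Lambda$.

\begin{theo}\label{main}
\begin{enumerate}
\item Every diagonal cylinder category is a direct sum of cylinder categories that are each supported on a single $\Lambda$.
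\item The construction $\cN\mapsto\cL_\Lambda\boxtimes_{\Gamma_\Lambda}\cN$ is an equivalence from the 2-category of categories with
an action of $\Gamma_\Lambda$ to the 2-category of diagonal cylinder categories supported on $\Lambda$.
\item The equivalence classes of indecomposable semi-simple cylinder categories correspond bijectively to the triples
$(\Lambda,H,\psi)$. Here $H\subset\Gamma_\Lambda$ is a subgroup, $\psi\in H^2(H,\CC^\times)$, and $(H,\psi)$ is taken up to conjugation
in $\Gamma_\Lambda$. The simple objects $m_x$ are indexed by $x\in D_\Lambda/H$, and
\[ m_x\otimes V\cong\bigoplus_{y\in D_\Lambda}m_y^{\oplus N_{xV}^y} \]
with $N_{xV}^y$ as in (\ref{fusion}).
\item Let $\cM$ be diagonal, $x\in D_\Lambda$ and $0\neq m\in\cM_x$. The image of $\ann(V,V)$ in $\End(m\otimes V)$ is isomorphic to the
semi-simple algebra $\End(L(x)\otimes V)$. On it $\varepsilon_V$ is a faithful trace, with the value $d(y)/d(x)$ on a minimal idempotent of
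the component $y$.
\end{enumerate}
\end{theo}
\begin{bew}
Let $\cM$ be diagonal and $0\neq m\in\cM_x$. By proposition \ref{regular} the point $x$ is regular. After replacing it by a $W$-conjugate we
may assume $x\in D_\Lambda$ for one of the chosen $\Lambda$. By proposition \ref{universal} there is a cylinder functor $G:\cL_\Lambda\to\cM$
with $G(L(x))=m$. So all central characters in $m\otimes V$ are represented in $\Lambda$. This proves 1.

Let $\cM$ be supported on $\Lambda$. Put $\cN=\Fun(\cL,\cM)$, and let $\gamma$ act by precomposition with $G_{\gamma^{-1}}$. The evaluation
$\cL\boxtimes\cN\to\cM$ is a cylinder functor, and it is invariant under the diagonal action. So it induces a cylinder functor
\[ \cL\boxtimes_\Gamma\cN\longrightarrow\cM. \]
By proposition \ref{regular} we have $\cM=\bigoplus_{x\in D/\Gamma}\cM_x$. On the summand $x$ of (\ref{orbit}) our functor is the evaluation
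$\Fun(\cL,\cM)\to\cM_x$. This is an equivalence by proposition \ref{universal}.

Conversely, start with any $\cN$. The assignment $n\mapsto(L\mapsto L\boxtimes n)$ is a $\Gamma$-equivariant functor from $\cN$ to
$\Fun(\cL,\cL\boxtimes_\Gamma\cN)$. It is an equivalence by (\ref{orbit}) and proposition \ref{universal}. Both constructions and both
equivalences are natural with respect to functors and transformations. This proves 2.

By (\ref{orbit}) the category $\cL\boxtimes_\Gamma\cN$ is semi-simple if and only if $\cN$ is. It is then indecomposable if and only if
$\Gamma$ is transitive on the simple objects of $\cN$. Semi-simple categories with such an action are the indecomposable module categories
over the category of $\Gamma$-graded vector spaces. By \cite{Os} these are classified by the conjugacy classes of pairs $(H,\psi)$, and their
simple objects form the set $\Gamma/H$. So the simple objects of $\cL\boxtimes_\Gamma\cN$ form the set $(D\times\Gamma/H)/\Gamma=D/H$. They are
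the objects $m_x=L(x)\boxtimes n$, where $n$ is a simple object with stabiliser $H$. This gives the fusion rule and proves 3.

For 4 we use the functor $G$ from the first paragraph. Every $L(y)$ generates $\cL$, and $G(L(x))\neq0$. So $G(L(y))\neq0$ for all $y\in D$, and
$G$ is faithful. The first claim now follows from proposition \ref{universal}. A minimal idempotent of the component $y$ is the image under $\pi$
of a projector of $M(x)\otimes V$ onto a direct summand $M(y)$. Lemma \ref{trace} gives the value $d(y)/d(x)$, which is non-zero. By the same lemma
$\varepsilon_V$ vanishes on commutators.
\end{bew}

In particular only finitely many indecomposable semi-simple cylinder categories have a given support. If $\Gamma_\Lambda=1$ there is exactly one.
It is then determined by the values of the loops around the pole on any one simple object, however the category was constructed. In all cases the
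representation of the braid group of type B on $\Hom(m',m\otimes V^{\otimes r})$, for $m\in\cM_x$, is a direct sum of the representations
$\Hom(L(y),L(x)\otimes V^{\otimes r})$.

\begin{bsp}\rm
For $\mathfrak{sl}_2$ the support is a point of $\CC^\times/q^{\ZZ}$ up to inversion. At $\pm1$ the root is integral and the fusion graph is a half
line. At all other points $\cL_\Lambda$ has the fusion graph $\ZZ$. At $\pm q^{1/2}$ we have $\Gamma=\ZZ/2$, and there is a second category, whose graph
is a half line with a loop at its end. No other graph from \cite{EO} carries a cylinder twist.
\end{bsp}

\begin{bsp}\rm
For $G_2$ let $x=s\,q^\mu$ with $s^2=1$ and $\mu\in P$. A root $\alpha$ is integral if and only if $s^\alpha=1$ and $\langle\mu,\alpha^\vee\rangle$ is even.
The roots fall into three classes modulo $2P$, which $W$ permutes through $W/\{\pm1\}=S_3$. We can choose $s$ and $\mu$ so that the two conditions single
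out different classes. Then $\Phi_\Lambda$ is empty and $\Gamma=\{\pm1\}$. So there is a cylinder category whose simple objects form the set $\Lambda/\pm1$.
\end{bsp}

\begin{bsp}\rm
For $\mathfrak{sp}_{2n}$ a point of $T$ is a tuple $(x_1,\ldots,x_n)$. The support is an unordered $n$-tuple in $E=\CC^\times/q^{2\ZZ}$, with each entry taken
up to inversion. The entries at $1$ and those at $-1$ give integral root systems of type C. The entries at $q$ and those at $-q$ give type D. Each other group
of equal entries gives type A. Hence $\Gamma=(\ZZ/2)^j$, where $j$ counts how many of the two points $\pm q$ occur. For $j=0,1,2$ there are $1$, $2$ and $6$
indecomposable semi-simple cylinder categories. One of the six has $\psi\neq1$.
\end{bsp}

We return to the algebras of \cite{HO}. In the last example let $V$ be the vector representation, with weights $\pm\eta_i$. Let $m_x$ be a simple object of any
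semi-simple cylinder category. Since $V$ is minuscule, $L(x)\otimes V$ is the sum of those $L(x\pm\eta_i)$ for which $x\pm\eta_i\in D$. Let $k$ be their number.
Up to a common factor, $Y$ acts on them by the distinct scalars $x_i^{\pm1}$. So the cyclotomic BMW algebra of degree $k$ on $r$ strands acts on
$m_x\otimes V^{\otimes r}$.

All morphisms in $\kat$ between tensor powers of $V$ are linear combinations of tangles \cite{LZ}. The tangles in the solid torus are generated by $Y^{\pm1}$, the
crossings, the elements $e_i$ and the loops around the pole \cite{GH}. Hence the cyclotomic BMW algebra has the same image as $\ann(V^{\otimes r},V^{\otimes r})$.
By theorem \ref{main} this image is semi-simple and does not depend on $(H,\psi)$. Its Bratteli diagram is the graph of paths in $D$ that start at $x$ and have steps
$\pm\eta_i$. The normalised Markov trace is faithful on it, with weights
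\[ \frac{d(y)}{d(x)\,(\dim_qV)^r}. \]
Every tower of cyclotomic BMW quotients that arises from a simple object of a semi-simple cylinder category over a symplectic quantum group is of this form.

\end{document}
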